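\documentclass[nofootinbib,twocolumn,prd]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\boldmath Axion Dark Matter in Invisible Higgs Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Invisible Higgs decays set the leading limit on the axion-Higgs portal $c_{ah}(\partial a)^2\phi^\dagger\phi/f^2$. For light axions, the dark matter scenario previously identified as a target for these searches is freeze-in, with masses above an eV and reheating temperatures near a GeV. We strengthen the limit and extend the dark matter reach. For every renormalizable completion with $N$ complex singlets and a single Goldstone boson we prove the tree-level bound $|c_{ah}|\le 3^{N-1}(f/v)|\sin\alpha|$, where $\alpha$ is the Higgs mixing angle, and we show that the constant is optimal. At large $f$ this improves on invisible decays by a factor $f/(3^{N-1}\times2.2\,\text{TeV})$. It also fixes the minimal number of fields for which misalignment dark matter can appear in Higgs decays. We construct a completion that comes within one field of this minimum, and show that its axion condensate survives even though the portal is in thermal equilibrium. A branching ratio $\mathcal B(h\to aa)=2\%$ is thereby compatible with axion dark matter of mass $m_a\lesssim10^{-4}$~eV, including the QCD axion, for reheating temperatures up to $10^9$~GeV.
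\end{abstract}

\maketitle

\section{Introduction}

A light pseudo Nambu-Goldstone boson can solve the strong CP problem~\cite{PQ}, and its coherent oscillations can make up the dark matter~\cite{misalign}. We call any such particle an axion. If the Standard Model (SM) fields are neutral under the broken $U(1)$, the leading interaction that respects the shift symmetry is the axion-Higgs portal~\cite{Weinberg,BRS}
\begin{align}\label{eq:portal}
\mathcal L\supset C\,\partial_\mu a\,\partial^\mu a\,\phi^\dagger\phi\,,\qquad C\equiv\frac{c_{ah}}{f^2}\,.
\end{align}
Here $\phi$ is the Higgs doublet and $2\pi f$ is the period of the axion field.

Bauer, Rostagni and Spinner~\cite{BRS} compared laboratory and astrophysical probes of this operator. They found that invisible Higgs decays give the best limit, $|C|<7.1\times10^{-7}\,\text{GeV}^{-2}$. They also found that these decays test freeze-in dark matter if $m_a\gtrsim1$~eV and the reheating temperature lies in the range $T_R\approx0.3$--$2$~GeV. They concluded that misalignment dark matter is out of reach, and that its initial assumptions fail once the portal is strong enough to produce axions thermally. The limit has since been tightened by the combination $\mathcal B(h\to\text{inv})<0.107$~\cite{ATLASinv} and by fits to Higgs signal rates~\cite{BP}. These updates change $|C|$ by less than a factor of two. Weak-scale axions produced by freeze-out are a separate possibility~\cite{pNGB} that we do not consider.

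Misalignment needs $f\gtrsim10^{11}$~GeV, whereas an observable Higgs decay needs $|C|^{-1/2}$ near the TeV scale. Alignment and clockwork models generate such hierarchies from a chain of fields~\cite{align,clockwork}, and they have been applied to the QCD axion~\cite{Higaki}. Gu pointed out that a chain of symmetry breakings at the TeV scale can give an invisible axion a sizeable coupling to the Higgs boson~\cite{Gu}. Three questions then arise. The first is how large the portal can be in an arbitrary model. The second concerns reheating, because a TeV-scale chain that is heated above its critical temperature forms a network of strings and walls~\cite{defects}. The third is whether a condensate survives a coupling that brings axions into equilibrium.

We answer these questions for renormalizable singlet completions. Sections~\ref{sec:setup} and~\ref{sec:constraints} give an optimal upper bound on $C$ in terms of $f$ and the number of fields. Section~\ref{sec:DM} gives a model close to this bound in which the $U(1)$ remains broken up to $T\sim10^9$~GeV, and derives the damping of its condensate. The proofs are collected in the appendices.

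\section{The axion-Higgs portal from singlet scalars}\label{sec:setup}

We extend the SM by $N$ complex scalars $S_j$ and any number of real scalars. They are gauge singlets with canonical kinetic terms. We make three assumptions:
\begin{enumerate}
\item The potential is renormalizable and has a global $U(1)$ under which the SM is neutral.
\item This $U(1)$ is spontaneously broken, and no other continuous symmetry of the singlet sector is.
\item The explicit breaking that generates $m_a$ is a small perturbation.
\end{enumerate}
The masses, couplings and vacuum expectation values are otherwise arbitrary, and CP may be violated. We work at tree level. The completion given in~\cite{Weinberg,BRS} is the case $N=1$.

Let $v_j\ge0$ be the vacuum expectation values and $q_j$ the charges. We normalize the charges so that those of the fields with $v_j\neq0$ are coprime integers, and write
\begin{align}
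S_j=\frac{v_j+\sigma_j+i\pi_j}{\sqrt2}\,e^{iq_ja/f}\,,\qquad f^2=\sum_jq_j^2v_j^2\,,
\end{align}
with $\sum_jq_jv_j\pi_j=0$. The field $a$ is then canonically normalized and has period $2\pi f$. It drops out of the $U(1)$-invariant potential. The only cubic vertex with two axions comes from the kinetic terms,
\begin{align}
\mathcal L\supset\frac{(\partial a)^2}{f^2}\sum_jq_j^2v_j\sigma_j\,.
\end{align}

The Higgs boson $h$ is a unit vector in field space. Call its component along the doublet $\cos\alpha$ and its component along $\sigma_j$ $U_j$, so that $\sum_jU_j^2\le\sin^2\alpha$. As in~\cite{BRS}, we define $C$ by matching onto the vertex $Cv\,h(\partial a)^2$ of \eqref{eq:portal}, with $v=246$~GeV. This gives
\begin{align}\label{eq:match}
C=\frac{1}{vf^2}\sum_jq_j^2v_jU_j\,.
\end{align}
This relation does not require the other scalars to be heavier than $h$.

\section{Constraints on the axion-Higgs portal}\label{sec:constraints}

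\subsection{The largest possible coupling}

Let $q_\text{max}$ be the largest $|q_j|$ among the fields with $v_j\neq0$. The Cauchy-Schwarz inequality applied to \eqref{eq:match} gives
\begin{align}
|C|\le\frac{q_\text{max}}{vf^2}\Big(\sum_jq_j^2v_j^2\Big)^{\frac12}\Big(\sum_jU_j^2\Big)^{\frac12}\le\frac{q_\text{max}|\sin\alpha|}{vf}\,.
\end{align}
The charges cannot be chosen freely. The potential must contain enough quartic or lower terms to remove all other Goldstone bosons. In Appendix~\ref{app:charges} we prove that this implies
\begin{align}\label{eq:qmax}
q_\text{max}\le3^{N-1}\,.
\end{align}
Every model of Section~\ref{sec:setup} therefore obeys
\begin{align}\label{eq:bound}
\boxed{\;|c_{ah}|\le3^{N-1}\,\frac fv\,|\sin\alpha|\;}
\end{align}
For $N=1$ this is the matching relation of~\cite{BRS}.

The constant cannot be lowered for any $N$. To see this, take the clockwork potential~\cite{clockwork}
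\begin{align}
V=\sum_{j=1}^N\lambda_j\Big(|S_j|^2-\frac{v_j^2}{2}\Big)^2-\epsilon\sum_{j=1}^{N-1}\big(S_j^{\dagger3}S_{j+1}+\text{h.c.}\big)\,,
\end{align}
for which $q_j=3^{j-1}$, and couple only $|S_N|^2$ to $\phi^\dagger\phi$. As $\epsilon\to0$, only $\sigma_N$ mixes with the Higgs boson. The ratio of the two sides of \eqref{eq:bound} then tends to $q_Nv_N/f$, which approaches one if $v_j\ll v_N$ for $j<N$.

\subsection{Higgs decays and signal strength}

For $m_a\ll m_h$ the width is $\Gamma_{aa}=C^2v^2m_h^3/(32\pi)$~\cite{BRS}. Relative to the SM width $\Gamma_\text{SM}=4.1$~MeV it reads
\begin{align}\label{eq:r}
r\equiv\frac{\Gamma_{aa}}{\Gamma_\text{SM}}=C^2v^2f_*^2\,,\qquad f_*^2\equiv\frac{m_h^3}{32\pi\Gamma_\text{SM}}\,,
\end{align}
with $f_*=2.18$~TeV. All couplings of $h$ to SM particles are rescaled by $\cos\alpha$. The visible channels therefore have the branching ratio $\mathcal B_\text{vis}=\cos^2\!\alpha\,\Gamma_\text{SM}/\Gamma_\text{tot}$ and share the signal strength $\mu=\cos^2\!\alpha\,\mathcal B_\text{vis}$. Further decay channels can only increase $\Gamma_\text{tot}$, so
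\begin{align}
\frac1\mu\ge\frac1{\cos^2\alpha}+\frac r{\cos^4\alpha}\ge1+\sin^2\alpha+r\,.
\end{align}
Inserting \eqref{eq:bound} and \eqref{eq:r} gives
\begin{align}\label{eq:mubound}
C^2v^2\Big(f_*^2+\frac{f^2}{9^{N-1}}\Big)\le\frac{1-\mu}{\mu}\,.
\end{align}
The ATLAS combination $\mu=0.990^{+0.053}_{-0.051}$~\cite{ATLASmu} implies $\mu>0.89$ at 95\% CL in the Gaussian approximation. We use this value, which is more conservative than the limit $\mu>0.938$ that follows from~\cite{BP}. The result is
\begin{align}\label{eq:numbound}
|C|\le\frac{6.6\times10^{-7}\,\text{GeV}^{-2}}{\sqrt{1+\big(f/3^{N-1}f_*\big)^2}}\,.
\end{align}
For heavier axions $f_*^2$ is multiplied by a phase space factor that vanishes at $m_a=m_h/2$. The second term in \eqref{eq:mubound} remains, so the bound persists where the invisible decay is closed.

We can also ask how many fields a given branching ratio $\mathcal B=\mathcal B(h\to aa)$ requires. Set $K=(3^{N-1}f_*/f)^2$, so that \eqref{eq:bound} reads $r\le K\sin^2\alpha$. Then
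\begin{align}
\mathcal B=\frac{r\,\mathcal B_\text{vis}}{\cos^2\alpha}\le K\,\mathcal B_\text{vis}\tan^2\alpha=K\,\mathcal B_\text{vis}\Big(\frac{\mathcal B_\text{vis}}{\mu}-1\Big)\,.
\end{align}
The right-hand side grows with $\mathcal B_\text{vis}$, and $\mathcal B_\text{vis}\le1-\mathcal B$. It follows that
\begin{align}\label{eq:Nmin}
3^{N-1}\ge\frac f{f_*}\sqrt{\frac{\mu\,\mathcal B}{(1-\mathcal B)(1-\mathcal B-\mu)}}\,.
\end{align}
Table~\ref{tab:N} lists the resulting minimal values of $N$.

\begin{table}
\centering
\begin{tabular}{lcccc}
\hline\hline
 & $f$ [GeV] & HL-LHC & ILC & FCC-hh\\
\hline
QCD axion & $2\times10^{11}$ & 17 & 17 & 15\\
$m_a=10^{-4}$ eV & $6\times10^{12}$ & 21 & 20 & 18\\
$m_a=10^{-10}$ eV & $2\times10^{14}$ & 24 & 23 & 22\\
$m_a=10^{-16}$ eV & $4\times10^{15}$ & 26 & 26 & 24\\
\hline\hline
\end{tabular}
\caption{Minimal number $N$ of complex singlets for an observable decay $h\to aa$, from \eqref{eq:Nmin} with $\mu=0.89$. The sensitivities are $\mathcal B=2\times10^{-2}$, $4.4\times10^{-3}$ and $2.5\times10^{-4}$, as compiled in~\cite{BRS}. The values of $f$ reproduce the dark matter density for an initial angle of order one.}
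\label{tab:N}
\end{table}

\subsection{Discussion}

For $f\ll3^{N-1}f_*$ the bound \eqref{eq:numbound} reduces to the known limit from Higgs rates. For larger $f$ it is stronger by the factor $f/(3^{N-1}f_*)$, and it does not depend on cosmology. For example, take $f=2\times10^{11}$~GeV. Every completion with $N\le10$ then has $|C|\lesssim1.4\times10^{-10}\,\text{GeV}^{-2}$, which is 5000 times below the limit of~\cite{BRS} and 200 times below the reach of FCC-hh.

The bound also applies to a hadronic QCD axion~\cite{KSVZ}, provided the heavy quarks do not affect Higgs rates. Its decay constant is $f_a=f/N_\text{DW}\le f$, so $f$ may be replaced by $f_a$ in \eqref{eq:numbound} and \eqref{eq:Nmin}. Appendix~\ref{app:charges} extends \eqref{eq:qmax} to higher-dimensional potentials and to additional fermions. New gauge interactions and extra dimensions are not covered.

\section{Misalignment dark matter through the axion-Higgs portal}\label{sec:DM}

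We now show that the region left open by \eqref{eq:Nmin} contains viable dark matter.

\subsection{A cascade completion}

Only the field with the largest charge needs to lie near the TeV scale. The others can have geometrically growing vacuum expectation values, as in the relaxion model of~\cite{ISS}. We arrange this so that $S_1$ alone breaks the symmetry spontaneously, while each field induces the expectation value of the next:
\begin{align}\label{eq:V}
V={}&\lambda_1\Big(|S_1|^2-\frac{v_1^2}2\Big)^2+\kappa\sum_{j=1}^{N-1}\big|S_j^\dagger S_{j+1}-b\,S_j^2\big|^2\notag\\
&+\lambda\Big(\phi^\dagger\phi+\xi|S_N|^2-\frac{v^2+\xi v_N^2}2\Big)^2\,.
\end{align}
All parameters are positive, $1/3<b<1$, and $v_j=b^{j-1}v_1$. The potential is renormalizable and the charges are $q_j=3^{j-1}$. Since $V$ is a sum of squares, its global minimum is $\phi^\dagger\phi=v^2/2$ together with the circle
\begin{align}\label{eq:circle}
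S_j=\frac{v_j}{\sqrt2}\,e^{i3^{j-1}\theta}\,,\qquad\theta=\frac af\,.
\end{align}
The last field carries a fraction
\begin{align}
w_N\equiv\frac{q_N^2v_N^2}{f^2}=\frac{1-(3b)^{-2}}{1-(3b)^{-2N}}
\end{align}
of the axion kinetic term. The lightest new states have masses of order $M$, where $M^2=\kappa(1-b^4)v_N^2/(2b^2)$.

In Appendix~\ref{app:cascade} we solve for the Higgs eigenstate. For $b^2m_h^2\ll M^2$ we find
\begin{align}
|\tan\alpha|&=\frac{\xi v_N}{v\sqrt{1-b^6}}\,\frac{m_h^2}{M^2-m_h^2}\,,\label{eq:tan}\\
|C|&=\sqrt\eta\;\frac{3^{N-1}|\sin\alpha|}{vf}\,,\qquad\eta=\frac{w_N(1-b^6)}{(1-b^2/9)^2}\,.\label{eq:eta}
\end{align}
The bound \eqref{eq:bound} is thus attained up to the factor $\sqrt\eta$, which does not decrease with $N$ appreciably.

As a benchmark we take $N=18$, $f=2\times10^{11}$~GeV and
\begin{align}\label{eq:bench}
b=0.4\,,\quad\kappa=0.09\,,\quad\xi=0.65\,,\quad\lambda_1=0.1\,.
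\end{align}
Then $w_N=0.306$, $\eta=0.316$, $v_N=857$~GeV, $M=448$~GeV and $v_1=5\times10^9$~GeV. The Higgs mass fixes $\lambda=0.227$, so no quartic coupling exceeds 0.3. The lightest new radial mode has a mass of about 0.6~TeV. The Higgs observables are
\begin{align}\label{eq:pred}
|\sin\alpha|&=0.19\,,&|C|&=2.8\times10^{-7}\,\text{GeV}^{-2}\,,\notag\\
\mu&=0.943\,,&\mathcal B(h\to aa)&=2.2\%\,.
\end{align}
They satisfy the limits of~\cite{ATLASinv,ATLASmu,BP} and the criterion $|\sin\alpha|<0.2$ used in~\cite{BRS}. Adding a field at the heavy end of the chain triples $f$ and leaves \eqref{eq:pred} unchanged at the quoted precision. For every $f=3^{N-1}\times1.55$~TeV with $N\ge18$, the model has one field more than \eqref{eq:Nmin} demands for $\mathcal B=2\%$.

The axion mass can be generated in two ways. A soft term $V\supset-\Lambda^3(S_1+S_1^\dagger)/\sqrt2$ gives $m_a^2=\Lambda^3v_1/f^2$. It preserves the conjugation $S_j\to S_j^\dagger$, which acts as $a\to-a$. The low-energy theory is then the stable axion of~\cite{BRS}. Alternatively, $S_1$ can give mass to one vector-like quark~\cite{KSVZ}, which we allow to decay by mixing with the down-type quarks. Then $a$ is a QCD axion with $f_a=f$ and domain wall number one.

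\subsection{Thermal history}

As in~\cite{BRS}, $T_R$ denotes the highest temperature of the plasma. We take $T_R\lesssim10^9$~GeV, which requires an inflationary Hubble rate $H_I$ of only a few GeV. For $H_I\ll M$ the fields lie on the circle \eqref{eq:circle} during inflation, at a homogeneous angle $\theta_0$. The fluctuations $\delta\theta=H_I/(2\pi f)$ are negligible.

After reheating, the relative shift of $|S_1|$ is of order $T^2/v_1^2$, so the $U(1)$ stays broken. The lighter fields acquire thermal masses, which strongly reduce their expectation values. In the usual clockwork they would later choose their phases at random. Here they cannot, because the link term is \emph{linear} in $S_{j+1}$ and acts as a source for it.

Appendix~\ref{app:cascade} makes this precise. Add to \eqref{eq:V} any smooth function of the $|S_j|^2$ and of $\phi^\dagger\phi$. Then every local minimum with $S_1\neq0$ satisfies
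\begin{align}\label{eq:lock}
S_j\neq0\,,\qquad\arg S_j=3^{j-1}\arg S_1\quad\text{for all }j\,.
\end{align}
The leading thermal corrections are of this form. Moreover, at $T=0$ the vacuum is the only local minimum with $S_1\neq0$. No symmetry is broken during cooling in the singlet sector, no strings or walls of the $S_j$ are produced by a symmetry-breaking transition, and the fields return to \eqref{eq:circle}. The heavy modes decay promptly to lighter scalars and axions.

The angle itself does not move, since the $U(1)$ charge is conserved and vanishes initially. The explicit breaking is also irrelevant at this stage. Sites with $v_j\gg T$ keep their expectation values, so the decay constant falls no faster than $T^{-p}$, with $p=\ln(3b)/\ln(1/b)\approx0.2$. The axion mass hence grows much more slowly with temperature than $H\propto T^2$. The field remains at $\theta_0$ until $3H(T_\text{osc})=m_a$.

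\subsection{Misalignment production}

We restrict ourselves to $m_a\lesssim10^{-4}$~eV and $T_R>T_\text{osc}$. Then $T_\text{osc}\lesssim155$~GeV lies below $M$, and the oscillations are described by \eqref{eq:portal}.

Without damping, a small initial angle evolves during radiation domination as $\theta=2^{1/4}\Gamma(\tfrac54)\,\theta_0(m_at)^{-1/4}J_{1/4}(m_at)$. At late times this gives
\begin{align}
\rho_a=\frac4\pi\,\Gamma(\tfrac54)^2\,\theta_0^2f^2\,m_a^{1/2}H^{3/2}\,.
\end{align}
The observed ratio of dark matter energy density to entropy density, $0.44$~eV, is obtained for
\begin{align}\label{eq:relic}
\theta_0f=6\times10^{12}\,\text{GeV}\,\Big(\frac{10^{-4}\,\text{eV}}{m_a}\Big)^{1/4}\Big(\frac{g_*}{100}\Big)^{1/8}.
\end{align}
For any mass in our range one can choose $N$ such that $1/3<\theta_0\le1$. For the QCD axion, $f=2\times10^{11}$~GeV gives the observed density at $\theta_0\approx2.2$~\cite{Borsanyi}.

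It remains to show that the portal does not destroy the condensate $\bar a(t)$. The reason is that $\bar a$ enters \eqref{eq:portal} only through its time derivative, which is proportional to $m_a$. Such a suppression is a general property of pseudo-Goldstone fields~\cite{DGZ}, and dissipation through a Higgs coupling has been estimated in~\cite{NY}. Appendix~\ref{app:damping} derives the energy loss rate to second order in $C$ and to all orders in the SM couplings. For axions in equilibrium it is
\begin{align}\label{eq:gamma}
\gamma&=\frac2{\pi^2}\,C^2m_a^2\,T^3\,I(T)\,,\notag\\
I(T)&=\int_0^\infty\!dx\,\frac{x^3e^x}{(e^x-1)^2}\,\varrho(xT,xT)\,.
\end{align}
Here $\varrho(\omega,k)$ is the dimensionless spectral function of $\phi^\dagger\phi$, and it is evaluated on the light cone. Out of equilibrium only the definition of $I$ changes.

We integrate \eqref{eq:gamma} from $T_\text{osc}$ downwards, using $H=(m_a/3)(T/T_\text{osc})^2$. If $|I|\le I_\text{max}$, the fraction of the condensate that is lost obeys
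\begin{align}\label{eq:loss}
\int\gamma\,dt&\le\frac6{\pi^2}\,C^2m_aT_\text{osc}^3\,I_\text{max}\notag\\
&\lesssim10^{-19}\,I_\text{max}\Big(\frac{m_a}{10^{-4}\,\text{eV}}\Big)^{5/2}
\end{align}
for every coupling allowed by \eqref{eq:numbound}. For the QCD axion the same estimate holds with its zero-temperature mass, which is an upper bound on $m_a(T)$.

We have not evaluated $I$. It vanishes for free massive Higgs bosons, and in the broken phase it starts with $\varrho=v^2\,\text{Im}\,\Pi_h/m_h^4$, where $\Pi_h$ is the thermal Higgs self-energy. It is thus at most of order one in perturbation theory, while the argument needs only $I_\text{max}\ll10^{19}$. Effects that are nonlinear in the amplitude are also negligible, as shown in Appendix~\ref{app:damping}.

Finally, the thermal average of $\phi^\dagger\phi$ rescales the axion kinetic term by at most $|C|v^2$, which is 2\% in the benchmark. Up to corrections of this size, the portal leaves the misalignment abundance unchanged.

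\subsection{Dark radiation}

Axions with momenta of order $T$ do thermalize~\cite{Weinberg}. For $T\ll m_h$ their production rate from SM fermions is estimated in Appendix~\ref{app:damping} as
\begin{align}\label{eq:Gth}
\Gamma_\text{th}\approx\frac{144}{\pi^3}\,\frac{C^2T^7}{m_h^4}\sum_\psi N_c\,m_\psi^2\,.
\end{align}
We neglect mass thresholds here, which overestimates the rate. With $\sum N_cm_\psi^2\approx55\,\text{GeV}^2$, the condition $\Gamma_\text{th}=H$ gives $T\approx1.7$~GeV for the benchmark and $T\gtrsim1$~GeV for all allowed couplings. The number of entropy degrees of freedom at decoupling is therefore $g_{s*}\gtrsim70$. If $T_R$ exceeds a few GeV, we obtain
\begin{align}\label{eq:Neff}
\Delta N_\text{eff}=\frac47\Big(\frac{10.75}{g_{s*}}\Big)^{4/3}\approx0.03\text{--}0.05\,.
\end{align}
This is well below the Planck limit~\cite{Planck}. The thermal axions make a negligible contribution to the matter density.

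\subsection{Discussion}

Thermal axions and a cold condensate can coexist, so a large portal coupling does not invalidate the misalignment mechanism. Invisible Higgs decays are then sensitive to dark matter from $m_a\approx10^{-4}$~eV down to the lower limit set by structure formation. The reheating temperature can be more than eight orders of magnitude above the freeze-in window of~\cite{BRS}.

Appendix~B of~\cite{BRS} argues that an axion whose dominant interaction is the portal cannot relax the QCD angle. That argument suppresses the gluon coupling by a scale far above $f$. In our model the gluon coupling has its usual size and the portal is enhanced, with $|C|^{-1/2}=1.9$~TeV. The strong CP problem is then solved in the standard way.

The model shares two weaknesses of other invisible axion models. Couplings of the heaviest fields to the Higgs boson and to the light singlets must be very small or tuned. The $U(1)$ must also be protected from Planck-suppressed operators~\cite{Higaki}. We do not address either issue. The thermal history has been treated at leading order in perturbation theory, and the benchmark at tree level.

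\section{Conclusions}

We have shown that the axion-Higgs portal obeys $|c_{ah}|\le3^{N-1}(f/v)|\sin\alpha|$ at tree level in every renormalizable completion with $N$ complex singlets and one Goldstone boson. The constant is optimal. Combined with the Higgs signal strength, this bound is stronger than the limit from invisible decays whenever $f\gtrsim3^{N-1}\times2$~TeV, and it remains in force above the decay threshold. In this class of models, QCD axion dark matter with $f=2\times10^{11}$~GeV cannot be seen in Higgs decays at the HL-LHC unless $N\ge17$.

Eighteen fields are sufficient. In the cascade \eqref{eq:V} the phases remain locked up to $T\sim10^9$~GeV, and the shift symmetry protects the condensate from the plasma. The HL-LHC can therefore be sensitive to misalignment dark matter, including the QCD axion, in $h\to aa$. In our benchmark such a signal comes with a 6\% deficit in the Higgs rates, a scalar near 0.6~TeV and $\Delta N_\text{eff}\approx0.04$.

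\appendix

\section{Proof of the charge bound}\label{app:charges}

We use an inequality due to Schinzel~\cite{Schinzel}. Related determinant arguments bound the discrete symmetries of multi-Higgs models~\cite{IKV}. For a real square matrix $B$, let $P_i$ be the sum of the positive entries in row $i$, and let $Q_i$ be the sum of the absolute values of its negative entries. Then
\begin{align}\label{eq:schinzel}
|\det B|\le\prod_i\max(P_i,Q_i)\,.
\end{align}

For completeness we recall a proof. Rescale each nonzero row so that $\max(P_i,Q_i)=1$. Pairing positive with negative weight writes the row as a convex combination of vectors $e_j-e_k$ and $\pm e_j$. The determinant is linear in each row, so it suffices to treat rows of these types or zero rows. If some row equals $\pm e_j$, we expand along it and use induction on the size. Otherwise all rows sum to zero and the determinant vanishes. In both cases $|\det B|\le1$.

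Now consider the potential. To each monomial that contains $\prod_jS_j^{n_j}S_j^{\dagger\bar n_j}$, times neutral fields, we assign the integer row $(n_j-\bar n_j)_j$. These rows form a matrix $A$. By renormalizability, the absolute values in each row sum to at most four. The rotation $S_j\to e^{ix_jt}S_j$ is a symmetry exactly when $Ax=0$.

Let $\mathcal V$ be the set of fields with $v_j\neq0$. If $Ax=0$, the restriction $x|_{\mathcal V}$ must be proportional to $q|_{\mathcal V}$, because otherwise there would be a second Goldstone boson. Among the solutions with $x|_{\mathcal V}\neq0$, choose one with the fewest nonzero entries. Let $n\le N$ be their number.

\emph{Step 1.} Every solution $z$ supported on these $n$ fields is proportional to $x$. Indeed, we can subtract a multiple of $x$ so that $z|_{\mathcal V}=0$. If the remainder were nonzero, we could add a multiple of it to $x$ and cancel one entry of $x$ without changing $x|_{\mathcal V}$. This contradicts the choice of $x$.

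\emph{Step 2.} The restriction of $A$ to these $n$ columns therefore has rank $n-1$. Choose $n-1$ independent rows and call the resulting matrix $A'$. Its kernel is spanned by the integer vector $y_j=(-1)^j\det A'_{(j)}$, where $A'_{(j)}$ is $A'$ with column $j$ removed.

\emph{Step 3.} Replacing fields by their conjugates where necessary, we can assume that all $n$ entries of $x$ are positive. Each row of $A'$ is nonzero and orthogonal to $x$, so it has entries of both signs. Thus $P_i,Q_i\ge1$ and $P_i+Q_i\le4$, which gives $\max(P_i,Q_i)\le3$. Removing a column cannot increase $P_i$ or $Q_i$. By \eqref{eq:schinzel}, $|y_j|\le3^{n-1}$.

\emph{Step 4.} On $\mathcal V$ we have $y=kq$ with $k\neq0$. The $y_j$ are integers and the $q_j$ are coprime, so $k$ is an integer. Hence $|q_j|\le|y_j|\le3^{N-1}$ on $\mathcal V$, which is \eqref{eq:qmax}.

The proof extends in two ways. If the potential contains operators up to dimension $d$, Step 3 gives $q_\text{max}\le(d-1)^{N-1}$. If the couplings of $n_F$ new Weyl fermions are needed to remove the other Goldstone bosons, we include them as further columns. Rows from Yukawa and mass terms have $\max(P_i,Q_i)\le2$, and at most $N-1$ independent rows come from the potential. Then $q_\text{max}\le3^{N-1}2^{n_F}$.

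\section{Details about the cascade}\label{app:cascade}

\emph{Phase locking.} Write $S_j=r_je^{i\theta_j}$. The phases enter \eqref{eq:V} only through
\begin{align}\label{eq:cos}
V\supset-2\kappa b\sum_{j=1}^{N-1}r_j^3\,r_{j+1}\cos(\theta_{j+1}-3\theta_j)\,.
\end{align}
These are the only phase-dependent renormalizable terms that the charges $3^{j-1}$ allow, so renormalization generates no others. The leading thermal correction is proportional to $T^2$ times the Laplacian of $V$ in field space. It is independent of the phases, because $S_j^{\dagger3}S_{j+1}$ is harmonic.

Now add any smooth function of the $r_j^2$ and of $\phi^\dagger\phi$. If $S_j\neq0$ and $S_{j+1}=0$, then $\partial V/\partial S_{j+1}^\dagger=-\kappa bS_j^3\neq0$. By induction, all $S_j$ are nonzero at any stationary point with $S_1\neq0$. The $N-1$ angles in \eqref{eq:cos} are then independent coordinates, and each multiplies a negative coefficient through its cosine. They all vanish at a local minimum, which proves \eqref{eq:lock}.

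\emph{Uniqueness at $T=0$.} Consider a local minimum with $S_1\neq0$, and let $D$ be the bracket in the second line of \eqref{eq:V}. Minimizing over $\phi$ requires either $D=0$, or $\phi=0$ and $D\ge0$. Stationarity under a common rescaling of $S_k,\dots,S_N$ gives, for $k\ge2$,
\begin{align}\label{eq:scale}
&\kappa\,r_{k-1}^2r_k\,(b\,r_{k-1}-r_k)\notag\\
&\qquad=2\kappa\sum_{j=k}^{N-1}r_j^2(r_{j+1}-b\,r_j)^2+2\lambda\xi r_N^2D\,.
\end{align}
For $k=1$ the left-hand side is replaced by $\lambda_1r_1^2(v_1^2-2r_1^2)$. The right-hand side is nonnegative. Hence $r_1^2\le v_1^2/2$ and $r_k\le b\,r_{k-1}$, so that $r_N^2\le v_N^2/2$. If $\phi=0$, this would give $D\le-v^2/2$, a contradiction. Thus $D=0$. Applying \eqref{eq:scale} for $k=N,N-1,\dots,1$ in turn shows that every square in \eqref{eq:V} vanishes.

\emph{The Higgs eigenstate.} Set $\sigma_j=v_ju_j$ and let $h_0$ be the doublet fluctuation. The radial part of the quadratic potential is
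\begin{align}
V_2={}&\frac12k_0u_1^2+\frac12\sum_{j=1}^{N-1}k_j(u_{j+1}-u_j)^2\notag\\
&+\lambda\,(vh_0+\xi v_N^2u_N)^2\,,
\end{align}
with $k_0=2\lambda_1v_1^4$ and $k_j=\kappa v_j^2v_{j+1}^2/2\propto b^{4j}$. The angular part is $\frac12\sum_jk_j(\theta_{j+1}-3\theta_j)^2$, so the axion is the only massless singlet.

For the eigenvector with eigenvalue $m_h^2$, the equations with $1<j<N$ read
\begin{align}
k_{j-1}(u_j-u_{j-1})-k_j(u_{j+1}-u_j)=m_h^2v_j^2u_j\,.
\end{align}
The right-hand side is a relative correction of order $b^2m_h^2/M^2$, which is 1\% in the benchmark, and we drop it. Then $k_j(u_{j+1}-u_j)$ is independent of $j$ and equal to $k_0u_1$. Up to terms of order $b^{4N}u_N$, the solution is
\begin{align}
u_j=b^{4(N-j)}u_N\,.
\end{align}
The two remaining equations are
\begin{align}
m_h^2h_0&=2\lambda v\,(vh_0+\xi v_N^2u_N)\,,\label{eq:h0}\\
m_h^2u_N&=M^2u_N+2\lambda\xi\,(vh_0+\xi v_N^2u_N)\,.
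\end{align}
They give $u_N=-\xi m_h^2h_0/[v(M^2-m_h^2)]$, after which \eqref{eq:h0} fixes $\lambda$.

For the normalized eigenvector, $h_0=\cos\alpha$ and $U_j=v_ju_j$. Summing the geometric series, we find
\begin{align}
\sin^2\alpha=\frac{v_N^2u_N^2}{1-b^6}\,,\qquad Cv=\frac{w_Nu_N}{1-b^2/9}\,,
\end{align}
where the second relation follows from \eqref{eq:match}. With $v_N=\sqrt{w_N}\,f/3^{N-1}$, these are \eqref{eq:tan} and \eqref{eq:eta}.

\section{Details about the damping rate}\label{app:damping}

Write $a=\bar a(t)+\delta a$ with $\bar a=a_0\cos m_at$, and let $X=\phi^\dagger\phi-\langle\phi^\dagger\phi\rangle_T$. The terms of \eqref{eq:portal} that contain the condensate are
\begin{align}\label{eq:split}
\mathcal L\supset\dot{\bar a}\,\mathcal O+C\,\dot{\bar a}^2X\,,\qquad\mathcal O=2C\,X\,\delta\dot a\,.
\end{align}

In linear response, the first term absorbs the power $\frac12m_a(m_aa_0)^2\,\text{Im}\,G_{\mathcal O}(m_a)$ per unit volume. Here $G_{\mathcal O}$ is the retarded correlator at zero spatial momentum. Dividing by $\rho_a=m_a^2a_0^2/2$ gives
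\begin{align}
\gamma=m_a\,\text{Im}\,G_{\mathcal O}(m_a)=\frac{m_a}2\big[W_{\mathcal O}(m_a)-W_{\mathcal O}(-m_a)\big]\,,
\end{align}
where $W$ denotes a Wightman function.

At order $C^2$ the correlator factorizes into a free axion propagator and the full SM correlator $W_X(\omega,k)=2[1+n(\omega)]\varrho(\omega,k)$, with $n$ the Bose distribution. Higher orders are suppressed by $C^2T^4\lesssim3\times10^{-4}$. For axions of energy $E$ and occupation number $F$,
\begin{align}
W_{\mathcal O}(\omega)=2C^2\!\int\!\frac{d^3k}{(2\pi)^3}\,E\,\big[&(1+F)\,W_X(\omega-E,k)\notag\\
&+F\,W_X(\omega+E,k)\big]\,.
\end{align}
We use $W_X(-\omega,k)=2n(\omega)\varrho(\omega,k)$, and write $n_\pm$ and $\varrho_\pm$ for the values at $\omega=E\pm m_a$. Then
\begin{align}
\gamma=2C^2m_a\!\int\!\frac{d^3k}{(2\pi)^3}\,E\,\big[(n_--F)\varrho_-+(F-n_+)\varrho_+\big]\,.
\end{align}
The first term describes scattering out of the condensate. The second describes annihilation with a thermal axion. The bracket vanishes at $m_a=0$ for any $F$. Expanding in $m_a$ gives
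\begin{align}
\gamma=4C^2m_a^2\!\int\!\frac{d^3k}{(2\pi)^3}\,k\,\Big[\frac{n(1+n)}T\varrho+(F-n)\,\partial_\omega\varrho\Big]_{\omega=k}.
\end{align}
For $F=n$ this is \eqref{eq:gamma}, and in general it defines $I$. The expansion fails for modes with $k\sim m_a$, whose contribution is suppressed by a further factor $m_a^2/T^2$.

The second term in \eqref{eq:split} equals $C\rho_a(1-\cos2m_at)X$. It drives $X$ with an amplitude $\chi C\rho_a$, where $\chi$ is the dimensionless susceptibility of $\phi^\dagger\phi$ at frequency $2m_a$. In vacuum $\chi=v^2/m_h^2$. The resulting absorption and the induced axion self-interaction both act at a rate of at most order $|\chi|\,C^2\rho_am_a$. At $T_\text{osc}\le155$~GeV the dark matter density is $\rho_a\lesssim0.1\,\text{GeV}^4$, so this rate is below about $10^{-13}|\chi|H$. The ratio $\rho_a/H$ only decreases afterwards.

Finally, consider the production of thermal axions by $\psi\bar\psi\to aa$ for $T\ll m_h$. With Maxwell-Boltzmann statistics and $n_\text{eq}=T^3/\pi^2$,
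\begin{align}
\Gamma_\text{th}\,n_\text{eq}=\frac{T}{\pi^3m_h^4}\int ds\,s^{3/2}K_1\Big(\frac{\sqrt s}T\Big)\,\Gamma_{\psi\bar\psi}(s)\,\Gamma_{aa}(s)\,.
\end{align}
The off-shell Higgs widths are $\Gamma_{\psi\bar\psi}=N_cm_\psi^2\sqrt s/(8\pi v^2)$ and $\Gamma_{aa}=C^2v^2s^{3/2}/(32\pi)$. Using $\int_0^\infty dx\,x^8K_1(x)=18432$ gives \eqref{eq:Gth}.

\end{document}
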